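\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\pf{\noindent{\bf Proof\quad}}
\def\pfend{\hfill{$\Box$}\medskip}
\def\la{\langle}\def\ra{\rangle}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\dl}{{\rm dl}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\hht}{{\rm ht}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Syl}{{\rm Syl}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\cE}{{\cal E}}

\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{pro}[lem]{\bf Proposition}
\newtheorem{thm}[lem]{\bf Theorem}
\newtheorem{rem}[lem]{\bf Remark}
\newtheorem{cor}[lem]{\bf Corollary}
\numberwithin{equation}{section}

\title{On the number of $p$-parts of character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}\,\, Let $p$ be a prime, and suppose that the irreducible character degrees of a finite group $G$ have $n$ different $p$-parts. We show that a Sylow $p$-subgroup of $G/O_{p',p}(G)$ has derived length at most $C\log(2n)$, where $C$ is an absolute constant. This order of magnitude is best possible. We also show that a $p$-block with $n$ different heights has defect groups of derived length at most $n+C\log(2n)$. Thus the logarithmic bound conjectured by Moret\'o holds above $O_{p',p}(G)$, and an inequality proposed by Navarro holds for all blocks up to a logarithmic error.

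\bigskip

\textbf{Keywords}\,\, $p$-parts of degrees, height, defect group, derived length, orbit size.

\textbf{2020 MR Subject Classification}\,\, 20C15, 20C20 (primary), 20B15, 20C33 (secondary).

\section{Introduction}

Throughout, $p$ is a prime, $G$ is a finite group, and logarithms are to base $2$ unless another base is shown. We write $\dl_p(G)$ for the derived length of a Sylow $p$-subgroup of $G$, and we put
$$\cd_p(G)=\{\chi(1)_p \mid \chi\in\Irr(G)\}.$$

By the It\^o--Michler Theorem, $\cd_p(G)=\{1\}$ exactly when $G$ has a normal abelian Sylow $p$-subgroup. The influence of the \emph{largest} member of $\cd_p(G)$ on the Sylow subgroups has been studied in \cite{LNTV,YQ}, and Qian and Yang \cite{QY} found the sharp bound for $|G/O_p(G)|_p$ when this member is $p$. The \emph{number} of members carries much less information. For instance, $|\cd_p({\rm PSL}_2(p^f))|=2$ for all $f\geq 2$.

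Nevertheless, Moret\'o \cite{Mo1} conjectured that $\dl_p(G)$ is bounded in terms of $|\cd_p(G)|$, and that the true bound is logarithmic. He obtained a bound for solvable groups in \cite{Mo2}. The survey \cite[Section 4]{Mo3} lists even the existence of a general bound as open. Our first result gives the logarithmic bound for everything above $O_{p',p}(G)$.

\begin{thm}\label{t101}
There is an absolute constant $C$ such that, for every finite group $G$ and every prime $p$,
$$\dl_p(G/O_{p',p}(G))\leq C\log(2n)\quad\mbox{and}\quad \dl_p(G)\leq n+C\log(2n),$$
where $n=|\cd_p(G)|$.
\end{thm}

The first bound has the right order of magnitude for every $p$. Indeed, if $G={\rm SL}_m(p)$ with $m\geq 3$, then $n\leq m^2$ and $\dl_p(G/O_{p',p}(G))=\lceil\log m\rceil$. One may view Theorem \ref{t101} as a counterpart, for one prime and all finite groups, of Keller's theorem \cite{Ke} that $\dl(G/F(G))\leq 24\log|\cd(G)|+364$ for solvable $G$. The term $n$ in the second bound comes from Taketa's argument, applied once to the $p$-group $O_{p',p}(G)/O_{p'}(G)$. We do not improve this term. Whether it can be made logarithmic is a long-standing problem already for $p$-groups.

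Next we consider blocks. Let $B$ be a $p$-block with defect group $D$, and let $\hht(B)$ and $\cd(B)$ be the sets of heights and of degrees of the characters in $\Irr(B)$. Brauer's height zero conjecture, whose proof was completed in \cite{MNST}, says that $D$ is abelian exactly when $|\hht(B)|=1$. Moret\'o \cite{Mo1,Mo3} conjectured that $\dl(D)$ is bounded in terms of $|\hht(B)|$, again with a logarithmic bound in mind. Navarro \cite[Question A]{GMS} asked:
\begin{center}
\emph{Is it always true that $\dl(D)\leq|\cd(B)|$?}
\end{center}
Giannelli, Mart\'inez and Schaeffer Fry \cite{GMS} confirmed this for principal blocks with at most three degrees. They proved $\dl(D)\leq|\hht(B)|$ for symmetric and alternating groups, and for general linear groups in characteristic $p$. They also showed that this stronger inequality fails in general. We prove that it can fail by at most a logarithmic term.

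\begin{thm}\label{t102}
There is an absolute constant $C$ such that, if $B$ is a $p$-block of a finite group with defect group $D$ and $n=|\hht(B)|$, then
$$\dl(D)\leq n+C\log(2n).$$
\end{thm}

Since $|\hht(B)|\leq|\cd(B)|$, Navarro's inequality holds asymptotically.

\begin{cor}\label{c103}
For every $p$-block $B$ with defect group $D$, we have $\dl(D)\leq|\cd(B)|+C\log(2|\cd(B)|)$.
\end{cor}

The proofs use the classification of finite simple groups, but not the height zero conjecture. We have not computed $C$.

The following notation is used throughout.

The letter $c$ denotes a positive absolute constant, which may change from one occurrence to the next. ``Large'' means larger than a suitable absolute constant.

Let $\nu$ be the $p$-adic valuation. If a group $S$ acts on a set containing $\alpha$, put $x(\alpha)=x_S(\alpha)=\nu(|S:S_\alpha|)$. For subsets $I$ and $J$, the group $S_J$ is the setwise stabilizer, and $S_{I,J}=S_I\cap S_J$. The permutation group induced by $S$ on $\Omega$ is $S^\Omega$.

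Let $E(G)$ be the product of the components of $G$, let $F^*(G)=F(G)E(G)$, and put $\ell(G)=\dl_p(G/F^*(G))$.

Section 2 contains the orbit theorems, and Section 3 treats components. Theorems \ref{t101} and \ref{t102} are proved in Sections 4 and 5, respectively.

\section{On $p$-parts of orbit sizes}

We use the following standard facts without comment. A group of order $p^a>1$ has derived length at most $\log(2a)$, and it has an abelian subgroup of order at least $p^{\sqrt a}$. We have $\dl_p(\Sym_m)=\lfloor\log_pm\rfloor$. The outer automorphism group of a quasisimple group has derived length at most $3$.

To avoid confusion with $p$-blocks, we call blocks of imprimitivity \emph{cells}. Let $S$ be transitive on $\Omega$, and let $\Delta'\subset\Delta$ be cells with no cell strictly between them. The primitive group induced by $S_\Delta$ on the translates of $\Delta'$ in $\Delta$ is called a \emph{layer} of $S$. If $\Sigma$ is the set of translates of a cell $\Delta$, then
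\begin{equation}\label{eq201}
\dl_p(S^\Omega)\leq\dl_p(S^\Sigma)+\dl_p(S_\Delta^\Delta).
\end{equation}
Part (4) of our first lemma is in the spirit of results of Casolo and Dolfi \cite{CD}.

\begin{lem}\label{l201}
Let $S$ act on a finite set $\Omega$, and let $J\subseteq\Omega$.

{\rm (1)} If $Q\in\Syl_p(S_J)$ and $\omega\in\Omega$, then $x(J\cup\{\omega\})\leq x(J)+\nu(|\omega^Q|)$.

{\rm (2)} If $S$ is transitive, $|\Omega|$ is a power of $p$, and $x$ takes $u$ values on the subsets of $\Omega$, then $x(J)\leq u^2$.

{\rm (3)} Every integer between $0$ and $x(J)$ equals $x(I,I')$ for some disjoint $I,I'\subseteq\Omega$.

{\rm (4)} For every $k\geq0$, there is a colouring $f$ of $\Omega$ with at most $2k+1$ colours such that $x(f)\geq\min\{k,\nu(|S^\Omega|)\}$.
\end{lem}

\pf (1) The group $Q_\omega$ stabilizes $J\cup\{\omega\}$.

(2) Let $|\Omega|=p^b$. A Sylow $p$-subgroup of $S$ is transitive, so it has a cell $I$ of size $p^i$ for each $i\leq b$. Then $x(I)\leq b-i$. Equality holds because $p^b$ divides $|I|\,|S:S_I|$. Hence $b<u$. Now build $J$ one point at a time. By (1), each step raises $x$ by less than $u$, and a new maximum is reached fewer than $u$ times.

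(3) Let $I\subset\Omega$ and $\omega\notin I$. Start with $I'=\Omega\setminus I$, so that $x(I,I')=x(I)$. If $I'\neq\{\omega\}$, take $Q\in\Syl_p(S_{I,I'})$. There is a proper subset $I''$ of $I'$ with $\omega\in I''$ and $|Q:Q_{I''}|\leq p$: take $\omega^Q$ if $Q$ is intransitive on $I'$, and a maximal proper cell for $Q$ otherwise. Then $x(I,I'')\leq x(I,I')+1$. Repeating this, we reach $(I,\{\omega\})$, and $x(I\cup\{\omega\})\leq x(I,\{\omega\})$. So we can pass from the empty set to $J$ through pairs of disjoint subsets, raising $x$ by at most $1$ at each step.

(4) Let $T$ be the stabilizer of a colouring, and suppose that $p$ divides $|T^\Omega|$. Choose $I\subseteq\Omega$ minimal such that $p$ divides $|T_I^I|$. Then $I$ lies in one colour class. Let $\omega\in I$. If $T_{I,\{\omega\}}$ contained a Sylow $p$-subgroup of $T_I$, that subgroup would act nontrivially on $I\setminus\{\omega\}$, against minimality. Hence giving new colours to $\{\omega\}$ and to $I\setminus\{\omega\}$ strictly raises $x$. Start from the constant colouring and repeat. \pfend

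\begin{lem}\label{l202}
Let $S$ be transitive on $\Omega$. Assume that $x(J)\leq M$ for an integer $M$ and all $J\subseteq\Omega$, and that $\dl_p(X)\leq d$ for every layer $X$. Then $\dl_p(S^\Omega)\leq d+2\log(2M+2)$.
\end{lem}

\pf We may assume that $|\Omega|>2M+2$. Let $\Delta$ be a cell that is minimal subject to $|\Delta|>2M+2$, and let $\Sigma$ be the set of its translates. A colouring of $\Sigma$ by $0,1,\ldots,2M+2$ can be recorded by a subset $J\subseteq\Omega$ that meets each cell of colour $i$ in $i$ points. Then $S_J$ preserves the colouring. Lemma \ref{l201}(4) with $k=M+1$ gives $\nu(|S^\Sigma|)\leq M$, so $\dl_p(S^\Sigma)\leq\log(2M+2)$. A maximal proper cell in $\Delta$ has at most $2M+2$ points. Now apply (\ref{eq201}) twice. \pfend

For primitive groups we produce many orbit sizes by means of the next lemma.

\begin{lem}\label{l203}
Let $S$ act on a finite set $V$ in which every $p$-subgroup has a fixed point. Assume that $x$ takes $u$ values on $V$, and that there are at most $k$ different sets $C_V(R)$ with $R$ a $p$-subgroup. Then there is a chain
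$$1=Q_0\leq R_0<Q_1\leq R_1<\cdots<Q_s\leq R_s\in\Syl_p(S)$$
with $s<u$, $|Q_{i+1}:R_i|=p$ and $|C_V(R_i)|\geq|C_V(Q_i)|/k$.
\end{lem}

\pf Given $Q_i$, the set $C_V(Q_i)$ is covered by the sets $C_V(R)$, where $R\geq Q_i$ is a Sylow $p$-subgroup of a point stabilizer. Choose such an $R=R_i$ with $|C_V(R)|$ maximal. If $R_i\notin\Syl_p(S)$, choose a $p$-subgroup $Q_{i+1}$ containing it with index $p$. The numbers $\nu(|S:R_i|)$ are distinct values of $x$, so $s<u$. \pfend

\begin{pro}\label{p204}
Let $S$ be a primitive permutation group on $\Omega$, and suppose that $x$ takes $u$ values on the subsets of $\Omega$. Then one of the following holds:

{\rm (1)} $\nu(|S|)\leq cu^2$;

{\rm (2)} $(\Alt_l)^r\leq S\leq\Sym_l\wr\Sym_r$, and $\Omega$ is the set of $r$-tuples of $j$-subsets of $\{1,\ldots,l\}$, where $j\leq l/2$ and $j,r\leq9$.
\end{pro}

\pf Assume that $m=|\Omega|$ is large and that (2) fails. By \cite[Theorem 1.1]{Mar}, either $|S|\leq m^{1+\log m}$, or $S$ has the form in (2) with $\max\{j,r\}\geq10$. In the latter case $m=\binom lj^r$, so $l\leq10m^{1/10}$ and $r\leq\log m$, while $|S|\leq(rl)!$. In both cases
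$$\kappa:=(\log|S|)^2\leq m^{1/4}.$$
Since $S$ is primitive and does not contain $\Alt_m$, each of its nonidentity elements moves at least $\sqrt m$ points, by \cite{LS}.

The group $S$ has at most $2^\kappa$ subgroups, and a subgroup with $o$ orbits fixes $2^o$ subsets. Apply Lemma \ref{l203} to the power set of $\Omega$, and put $P=R_s$. Then $R_i$ has at most $\kappa$ fewer orbits than $Q_i$ on $\Omega$, and hence on every $P$-invariant subset $\Lambda$. On $\Lambda$, the group $Q_{i+1}$ has at least $1/p$ times as many orbits as $R_i$. Therefore $P$ has at least $|\Lambda|/p^u-2\kappa$ orbits on $\Lambda$.

Take for $\Lambda$ the union of the $P$-orbits of length greater than $p^{10u}$, and let $y=|\Lambda|$. If $y>0$, then $p^u<m^{1/10}$ and $y/p^{10u}\geq y/p^u-2\kappa$. So in any case $y\leq4m^{7/20}$.

By Lemma \ref{l201}(1) and Sylow's Theorem, for each subset $J$ all but at most $y$ points $\omega$ satisfy
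$$x(J\cup\{\omega\})\leq x(J)+10u.$$
Starting from the empty set and adding only such points, we can reach at least $\binom{m-y}{i}$ subsets of size $i$. This gives at least $2^{m-y}$ subsets in all. At most $|S|\,2^{m-\sqrt m/2}<2^{m-y}$ subsets have a nontrivial stabilizer. So we can reach a subset $J$ with $x(J)=\nu(|S|)$. On the way, a new maximum of $x$ occurs fewer than $u$ times. Hence $\nu(|S|)\leq10u^2$. \pfend

\begin{pro}\label{p205}
Let $W$ be a faithful, irreducible and primitive $\mathbb F_pX$-module. If $x$ takes $u$ values on $W\setminus\{0\}$, then $\ell(X)\leq c\log(2u)$.
\end{pro}

\pf Let $P\in\Syl_p(X)$. Since $P$ fixes a nonzero vector, $x$ also takes $u$ values on $W$. Every normal subgroup of $X$ acts homogeneously. We argue in four steps.

\medskip
(1) \emph{Reduction to a group permuting tensor factors.}

Let $A$ be a maximal abelian normal subgroup of $X$. It is cyclic, so $X/C_X(A)$ is abelian. The group $F=F(C_X(A))$ is a $p'$-group with centre $A$, and all its characteristic abelian subgroups lie in $A$. As is well known, it follows that $F/A$ is a direct product of elementary abelian Sylow subgroups, on each of which commutation induces a nondegenerate symplectic form.

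Let $K$ consist of the elements that centralize $F$ and normalize every component of $X$. Then $K'''$ induces inner automorphisms on $E(X)$. Since $FE(X)=F^*(C_X(A))$, we get $K'''\leq F^*(X)$. So it suffices to bound the derived length of the group induced by $P$ on $F$, and on each conjugacy class of components. Accordingly, let $Y$ be either $F$ or the product of one class of components.

The number of irreducible $Y$-submodules of $W$ is $1$ modulo $p$. Let $U$ be one that is $P$-invariant. Put ${\rm End}_Y(U)=\mathbb F_q$ and $\delta=\dim_{\mathbb F_q}U$. Let $H$ be the group of semilinear maps induced by $N_X(U)$ on $U$. For $0\neq w\in U$ we have $X_w\leq N_X(U)$, so $x_H$ takes at most $u$ values on $U$. Let $P_1$ be the subgroup of $P$ acting $\mathbb F_q$-linearly on $U$. Then $P/P_1$ is cyclic.

We write $Y$ as a central product of nonabelian subgroups $Y_1,\ldots,Y_t$ permuted by $P_1$. If $Y$ is a product of components, we take these components. Suppose that $Y=F$, where we may assume $F>A$. Then $A$ acts on $U$ by scalars, so $P_1$ centralizes $A$ and preserves the symplectic forms. By \cite{We,CF}, a $p$-subgroup of a symplectic group in characteristic different from $p$ permutes the summands of an orthogonal decomposition, with the stabilizer of each summand inducing a cyclic or generalized quaternion group on it. We take the preimages of these summands. By coprime action, the kernel of $P_1$ on $\{Y_1,\ldots,Y_t\}$ induces a metabelian group on $F$.

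Let $\bar P\leq\Sym_t$ be the group induced by $P_1$. It remains to prove that $\nu(|\bar P|)\leq cu^2$, and we may assume that $t$ is large. Over an algebraic closure of $\mathbb F_q$, the module $U$ becomes $U_1\otimes\cdots\otimes U_t$, where $U_i$ is an irreducible $Y_i$-module of dimension $m_i\geq2$. In particular $\delta\geq2^t$.

\medskip
(2) \emph{There are at most $q^{\sqrt\delta}$ spaces $C_U(R)$ with $R$ a $p$-subgroup of $H$.}

A linear element of $H$ is determined up to a scalar by its action on $Y$.

Suppose that $Y=F$. Then $|F:A|=\delta^2$, so $|H|\leq q^{c(\log\delta)^2}$. The linear part of $R$ acts faithfully on $F/A$, so $R$ is generated by $c(\log\delta)^2$ elements. The claim follows.

Suppose that the $Y_i$ are components. By homogeneity all $m_i$ are equal, say to $m$. Put $M=tm^2$. Each $Y_i$ spans a matrix algebra of degree $m$ over $\mathbb F_q$, so $|H|\leq q^{2+t^2+M}$. Let $R_0$ be the group of linear elements of $R$ normalizing every $Y_i$. Then $R/R_0$ is generated by $t+1$ elements, and each element of $R_0$ has the form $g_1\otimes\cdots\otimes g_t$.

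The pointwise stabilizer in $\prod{\rm GL}(U_i)$ of a subspace of $\bigotimes U_i$ is a closed subgroup, defined by equations of degree at most $t$ in $M$ variables. By B\'ezout's inequality it has at most $t^M$ connected components. In a strictly increasing chain of such subgroups, each step raises the dimension or at least doubles the number of components. So the chain has at most $(M+1)(1+M\log t)$ terms. Hence $C_U(R_0)$ is the common fixed space of at most that many elements of $R_0$. The number of spaces $C_U(R)$ is therefore at most $q^{ct^5m^6}$. Finally $ct^5m^6\leq m^{t/2}=\sqrt\delta$ for large $t$.

\medskip
(3) \emph{If $B\leq\bar P$ is abelian, then $\log_q|C_U(P)|\leq\delta|B|^{-1/3}$.}

The stabilizer of $i$ in $P_1$ induces a $p$-subgroup of ${\rm PGL}(U_i)$, so it fixes a complete flag. We can thus choose complete flags in the $U_i$ that are permuted by $P_1$. They give a $P_1$-invariant filtration of $\bigotimes U_i$. The associated graded module is a direct sum of $\delta$ lines, indexed by the words $(a_1,\ldots,a_t)$ with $1\leq a_i\leq m_i$. The group $P_1$ permutes these lines by permuting positions. Hence $\log_q|C_U(P)|$ is at most the number of $B$-orbits on words.

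Let $O_1,O_2,\ldots$ be the $B$-orbits on positions. An element $g\in B$ acts on each $O_i$ either trivially or without fixed points. So the proportion of words fixed by $g$ is at most $\prod_i\epsilon_i(g)$, where $\epsilon_i(g)$ is $1$ in the first case and $2^{-|O_i|/2}$ in the second. Let $B_i$ be the kernel of $B$ on $O_1\cup\cdots\cup O_i$, with $B_0=B$, and put $y_i=|B_{i-1}:B_i|\leq|O_i|$. The average of $\epsilon_i$ over any coset of $B_{i-1}$ is at most
$$\frac{1+(y_i-1)2^{-y_i/2}}{y_i}\leq y_i^{-1/3}.$$
Since $\prod y_i=|B|$, the orbit-counting lemma gives the claim.

\medskip
(4) \emph{Conclusion.}

Apply Lemma \ref{l203} to $H$ acting on $U$. An element of order $p$ acting on a space over $\mathbb F_p$ fixes at least $1/p$ of the dimension. Hence $\dim C_U(Q_{i+1})\geq\frac1p\dim C_U(R_i)$. By (2) and (3),
$$\delta p^{-u}-2\sqrt\delta\leq\log_q|C_U(P)|\leq\delta|B|^{-1/3}.$$
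The proof of (3) also gives $\delta\geq|B|^{1/3}$, because there is at least one orbit on words. Therefore $p^{-u}\leq3|B|^{-1/6}$, and $\nu(|B|)\leq6u+10$. This holds for every abelian $B\leq\bar P$, so $\nu(|\bar P|)\leq(6u+10)^2$. \pfend

\section{On $p$-parts of character degrees of components}

The goal of this section is Proposition \ref{p305}. We first collect what we need about symmetric and classical groups.

\begin{lem}\label{l301}
If $w\geq p^k$, then $|\cd_p(\Sym_w)|\geq2^{k/2-1}$.
\end{lem}

\pf We may assume that $w=\sum_{i=0}^ka_ip^i$ in base $p$, with $a_k\neq0$ and $k\geq3$. Partitions of $w$ correspond to $p$-core towers. Row $i$ of such a tower consists of $p^i$ $p$-cores of total size $\beta_i$, and $\sum\beta_ip^i=w$. The corresponding character degree has valuation $(\sum\beta_i-\sum a_i)/(p-1)$; see \cite{Mac,Ol}.

Start with $\beta_i=a_i$. Replacing one box in row $i$ by $p$ boxes in row $i-1$ raises the valuation by $1$. Let $j=\lfloor(k-1)/2\rfloor$, and repeat this until one box of row $k$ has become $p^j$ boxes in row $k-j$. Each row involved always has at most $p^{j+1}\leq p^{k-j}$ boxes, so cores of size at most $1$ suffice. There are $(p^j-1)/(p-1)\geq2^j-1$ steps. \pfend

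Let $\Gamma={\bf G}^F$, where ${\bf G}$ is a simple, simply connected algebraic group of classical type and rank $\rho\geq9$, and $F$ defines an $\mathbb F_q$-structure. Take a standard regular embedding ${\bf G}\leq\tilde{\bf G}$, put $\tG=\tilde{\bf G}^F$, and let $\Phi$ be the cyclic group of field automorphisms of $\tG$. Then $\tG\Phi$ induces a subgroup of index at most $2$ in ${\rm Aut}(\Gamma)$, with kernel $Z(\tG)$. Restriction from $\tG$ to $\Gamma$ is multiplicity-free \cite[Chapter 15]{CE}.

For a semisimple element $s$ of the dual of $\tG$, let $\cE(\tG,s)$ be its Lusztig series. Let ${\bf C}$ be its centralizer in $\tilde{\bf G}^*$, which is connected. A \emph{factor} of ${\bf C}$ is the product of an $F$-orbit of simple components. All factors are of classical type, and at most two are not of type $A$. A unipotent character of ${\bf C}^F$ is a tuple of unipotent characters of the factors.

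\begin{lem}\label{l302}
With this notation, the following hold.

{\rm (1)} Jordan decomposition is a bijection from the unipotent characters of ${\bf C}^F$ to $\cE(\tG,s)$ that multiplies degrees by a constant. If $\sigma\in\Phi$ stabilizes $\cE(\tG,s)$, then its action corresponds to that of a bijective endomorphism $\tau$ of ${\bf C}$ commuting with $F$.

{\rm (2)} If an element of $\la\tau^{12}\ra$ stabilizes a factor, then it fixes all unipotent characters of that factor.

{\rm (3)} Let $p\nmid q$, and let $e$ be the order of $q$ modulo $p$ (modulo $4$ if $p=2$). Every $p$-block $\tilde B$ of $\tG$ meets some $\cE(\tG,s)$ with $s$ of $p'$-order. If $p$ is odd, then $\Irr(\tilde B)\cap\cE(\tG,s)$ corresponds to a single $e$-Harish-Chandra series ${\cal S}$ of ${\bf C}^F$. If $p=2$, then $\cE(\tG,s)\subseteq\Irr(\tilde B)$, and we let ${\cal S}$ be the principal $e$-Harish-Chandra series. In both cases, a defect group of $\tilde B$ is an extension of an abelian group by a subgroup of the relative Weyl group of ${\cal S}$.

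{\rm (4)} The series ${\cal S}$ is a product of series ${\cal S}_i$ of the factors, and its relative Weyl group is the product of their relative Weyl groups $W_i$. Each $W_i$ is an extension of an abelian group by a symmetric group $\Sym_{w_i}$. There is a bijection $\phi\mapsto\chi_\phi$ from $\Irr(W_i)$ to ${\cal S}_i$ such that $\nu(\chi_\phi(1))-\nu(\phi(1))$ is constant.
\end{lem}

\pf Part (1) is due to Lusztig, with the equivariance in \cite[Theorem 3.1]{CS}. By \cite[Theorem 2.5]{Ma2}, automorphisms fix all unipotent characters in type $A$, and act on them through a subgroup of $\Sym_3$ in the other types. Since $\tau^2$ stabilizes each factor not of type $A$, (2) follows.

For the distribution into blocks in (3), see \cite{FS1,FS2,CE99,En}. By \cite[Theorem 1.4 and Section 1.5]{En}, the defect groups are isomorphic to those of the corresponding unipotent block of a group dual to ${\bf C}$. For odd $p$ these are described in \cite[Theorem 4.4]{CE94}. For $p=2$ they are Sylow $2$-subgroups, which normalize a Sylow $e$-torus.

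The relative Weyl groups and the bijection in (4) are given in \cite{BMM}. By \cite[Theorem 4.2]{Ma1}, we have $\chi_\phi(1)/\chi_1(1)=f(q)$. Here $f$ is a rational multiple of a product of integral powers of the variable and of cyclotomic polynomials other than the $e$-th, and $f(\zeta)=\pm\phi(1)$ for primitive $e$-th roots of unity $\zeta$. Choose $\zeta\in\mathbb Z_p$ congruent to $q$ modulo $p$ (modulo $4$ if $p=2$). Each of those polynomials has the same valuation at $q$ as at $\zeta$. Hence $\nu(f(q))=\nu(\phi(1))$. \pfend

\begin{pro}\label{p303}
Let $L$ be a quasisimple normal subgroup of $A$ such that $A/L$ is a $p$-group and $C_A(L)=Z(L)$ is a $p'$-group. Let $b$ be an $A$-invariant $p$-block of $L$ whose defect groups have derived length $d$. Then $b$ contains at least $2^{d/2}/c-1$ irreducible characters whose degrees have pairwise different $p$-parts, each of which extends to a subgroup of index at most $c$ in $A$.
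\end{pro}

\pf We may assume that $d$ is large. Solvable linear groups of bounded dimension have bounded derived length. So $L/Z(L)$ is an alternating group of large degree or a classical group of large rank.

Suppose that $L/Z(L)$ is alternating. Then $|A:L|\leq2$, so the extension condition is automatic. Take a block covering $b$ of the symmetric group or of its double cover, and let $w$ be its weight. Its defect groups are isomorphic to Sylow $p$-subgroups of $\Sym_{pw}$, so $d\leq1+\log_pw$. For each partition $\mu$ of $w$, take a character in this block whose $p$-quotient (or $p$-bar quotient) has $\mu$ as its only nonempty entry. By the hook (or bar) formula, its height is $\nu(\chi^\mu(1))$. These facts are in \cite{Ol,Ca}. Passing to a constituent in $b$ divides the degree by at most $2$, so Lemma \ref{l301} gives the result.

Now let $L=\Gamma/Z_0$ with $\Gamma$ as above, and let $b_0$ be the block of $\Gamma$ dominating $b$. Let $A_0$ be the subgroup of $A$ whose elements act as automorphisms coming from $\tG\Phi$, so that $|A:A_0|\leq2$. Choose $\Gamma\leq R\leq\tG\Phi$ such that $R/\Gamma$ is a $p$-group mapping onto $A_0/L$ in ${\rm Out}(\Gamma)$. The quotient of $R$ by $Z_0\,O_p(R\cap Z(\tG))$ is an extension of $L$ by $A_0/L$ with the given outer action. Since $H^2(A_0/L,Z(L))=0$, we may identify it with $A_0$. Write $R\tG=\tG\la\sigma\ra$, where $\sigma\in\Phi$ is a $p$-element.

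Call $\chi\in\Irr(\tG)$ \emph{suitable} if it is $\sigma^{12}$-invariant, lies over a character in $b_0$, and belongs to a series $\cE(\tG,s)$ with $s$ of $p'$-order. Such a $\chi$ is trivial on $O_p(Z(\tG))$, and it extends to $\tG\la\sigma^{12}\ra$. Multiplication by a nontrivial character of $\tG/\Gamma$ of $p$-power order moves $\chi$ to another series. Hence the number of constituents of $\chi_\Gamma$ is prime to $p$, and so is the number of those in $b_0$. One of the latter, say $\theta$, is therefore fixed by $R_1=R\cap\tG\la\sigma^{12}\ra$. As $\theta$ has multiplicity one, its isotypic component affords an extension of $\theta$ to $R_1$. Thus $\theta\in\Irr(b)$ extends to a subgroup of index at most $24$ in $A$, and $\nu(\theta(1))=\nu(\chi(1))$. It remains to find enough suitable characters.

Assume that $p\nmid q$. The blocks of $\tG$ covering $b_0$ are permuted transitively by the characters of $\tG/\Gamma$ of $p'$-order. So $R$, and hence $\sigma$, fixes one of them, say $\tilde B$. We use the notation of Lemma \ref{l302}. Then $\tau$ stabilizes ${\cal S}$, and $d\leq2+\log_pw$, where $w=\max w_i$, say $w=w_1$. By Lemma \ref{l302}(2), we obtain a $\tau^{12}$-invariant member of ${\cal S}$ by choosing its entry freely at one factor in each $\la\tau^{12}\ra$-orbit. Choose $\chi_\phi$, with $\phi\in\Irr(\Sym_w)$, at the first factor, and keep the choices on the other orbits fixed. If the orbit of the first factor has length $t$, the resulting suitable characters have degrees of valuation $t\,\nu(\phi(1))$ plus a constant. Now apply Lemma \ref{l301}.

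Assume that $p\mid q$. A Sylow $p$-subgroup has class less than $2\rho$, so $d\leq2+\log\rho$. The block $b_0$ consists of all characters over some $\lambda\in\Irr(Z(\Gamma))$ other than the Steinberg character \cite[Theorem 6.18]{CE}. There is a standard Levi subgroup ${\bf M}$ of $\tilde{\bf G}$, stable under $F$ and the field automorphisms, such that $[{\bf M},{\bf M}]\cong{\rm SL}_{\rho-1}$ meets $Z({\bf G})$ trivially. The extensions of $\lambda$ to the abelian $p'$-group ${\bf M}^F/[{\bf M},{\bf M}]^F$ form a set of $p'$-size, so one of them is $\sigma$-invariant. It corresponds to an element $s\in Z({\bf M}^*)^F$. The series $\cE(\tG,s)$ is $\sigma$-stable, and its members lie over $\lambda$. Since ${\bf C}\geq{\bf M}^*$, the group ${\bf C}$ has a unique simple component of rank at least $\rho-2$. The unipotent degrees of this component have at least $\rho/c$ different $p$-parts; see the proof of \cite[Proposition 3.2]{GMS}. Combine these characters with the trivial characters of the other factors. By Lemma \ref{l302}(1) and (2), all but at most one of the corresponding characters of $\tG$ are suitable. \pfend

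Statements like the following are due to Murai \cite{Mu1,Mu2}. We include a proof of the form that we need.

\begin{lem}\label{l304}
Let $B$ be a $p$-block of $G$ with defect group $D$, and suppose that $B$ covers a $G$-invariant block $b$ of $N\unlhd G$. Put $H=DN$.

{\rm (1)} If $\chi\in\Irr(B)$ lies over $\theta\in\Irr(b)$, then $\nu(\chi(1))\geq\nu(|G:H|)+\nu(\theta(1))$.

{\rm (2)} If $\xi$ is a character of $H$ such that all constituents of $\xi_N$ lie in $b$, then $\xi^G$ has a constituent $\chi\in\Irr(B)$ with $\nu(\chi(1))\leq\nu(|G:H|)+\nu(\xi(1))$.
\end{lem}

\pf Let ${\cal O}$ be a sufficiently large $p$-adic ring with residue field $k$. Let $e$ and $f$ be the block idempotents of $B$ and $b$, so that $ef=e$.

(1) Write $e=\Tr_H^G(y)$ with $y\in({\cal O}G)^H$. Then $\chi(1)=|G:H|\chi(y)$. Since $y$ commutes with $N$, its eigenvalues in a representation affording $\chi$ have multiplicities divisible by $\theta(1)$. Hence $\chi(y)\in\theta(1){\cal O}$.

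(2) For an element $a$ of a group algebra, let $a|_H$ be the part supported on $H$. We claim that $y|_H=f$ for some $y\in({\cal O}Ge)^H$. As $H/N$ is a $p$-group, $f$ is a block idempotent of $H$. It has defect group $D$, because $\Br_D(f)\neq0$ and $D\cap N$ is a defect group of $b$ \cite[Theorems 9.17 and 9.26]{N}. The elements $y|_H$ form an ideal of the local ring $Z({\cal O}Hf)$, so it suffices to find a unit among them.

Let $U=C_H(D)$, a normal subgroup of $C_G(D)$. The blocks of $kU$ in $\Br_D(f)$ are conjugate under $N_H(D)$. Since $\Br_D(e)\Br_D(f)\neq0$, each of them is covered by a block in $\Br_D(e)$. So every projective indecomposable $kU\Br_D(f)$-module is a summand of $kC_G(D)\Br_D(e)$. Every $kU$-homomorphism from the latter to $kU$ has the form $z\mapsto(za)|_U$. It follows that $z\mapsto z|_U$ maps $kC_G(D)\Br_D(e)$ onto $kU\Br_D(f)$. Write $f=\Tr_D^H(a)$ with $a\in({\cal O}Hf)^D$. Choose $a'\in({\cal O}Ge)^D$ with $\Br_D(a')|_U=\Br_D(a)$, and put $y=\Tr_D^H(a')$. Then
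$$\Br_D(y|_H)=\Tr_D^{N_H(D)}(\Br_D(a))=\Br_D(f).$$
So $y|_H$ is a unit, and the claim follows.

Take $y$ with $y|_H=f$, and let $V$ be a lattice affording $\xi$. The map $g\otimes v\mapsto gy\otimes v$ is a $G$-endomorphism of ${\cal O}G\otimes_{{\cal O}H}V$. Its image lies in the $B$-part, and its trace is $|G:H|\xi(1)$. Hence $|G:H|\xi(1)$ is an ${\cal O}$-linear combination of the degrees of the constituents of $\xi^G$ in $B$. \pfend

\begin{pro}\label{p305}
Let $B$ be a $p$-block of $G$ with defect group $D$, and let $n=|\hht(B)|$. Then $\dl(D\cap L)\leq c\log(2n)$ for every component $L$ of $G$.
\end{pro}

\pf By the Fong--Reynolds Theorem \cite[Theorem 9.14]{N}, we may assume that $B$ covers a $G$-invariant block of $E(G)$. Let $L=L_1,\ldots,L_t$ be the conjugates of $L$, and let $N$ be their product. The block $b$ of $N$ covered by $B$ is invariant, and it covers a unique block $b_i$ of each $L_i$. The group $D\cap N$ is the product of the groups $D\cap L_i$, which are defect groups of the $b_i$.

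Let $Q\in\Syl_p(N_G(L))$. Apply Proposition \ref{p303} to $A=LQ/C_Q(L)$, its subgroup $L/O_p(L)$, and the block dominated by $b_1$. Here $d\geq\dl(D\cap L)-1$. Let $\theta$ be one of the characters obtained. Inducing its extension, we get an $LQ$-module $V$ of dimension $p^a\theta(1)$ with $a\leq c$. The group $C_Q(L)$ acts trivially on $V$, and the $L$-constituents of $V$ are $Q$-conjugates of $\theta$.

For a representative $L_i$ of each $D$-orbit, choose $g\in G$ with $L^g=L_i$ and $N_D(L_i)\leq Q^g$. Let $V_i$ be the restriction of $V^g$ to $L_iN_D(L_i)$. Define the other $V_j$ in the orbit by translating with elements of $D$. The group $N$ acts on $V_1\otimes\cdots\otimes V_t$, because each $O_p(L_i)$ acts trivially and each $O_{p'}(Z(L_i))$ acts through the central character of $b$. The group $D$ acts by tensor induction on each orbit, compatibly with its action on $N$. The two actions agree on each $D\cap L_i$, since this group acts trivially on $V_j$ for $j\neq i$. We thus obtain a character $\xi$ of $H=DN$ of degree $(p^a\theta(1))^t$. Its $N$-constituents lie in $b$ and have degree $\theta(1)^t$.

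By Lemma \ref{l304}, some $\chi\in\Irr(B)$ satisfies
$$\nu(\theta(1))\leq\frac{\nu(\chi(1))-\nu(|G:H|)}{t}\leq\nu(\theta(1))+c.$$
Each height in $B$ arises in this way from at most $c+1$ of the characters $\theta$. Hence $2^{d/2}\leq cn$. \pfend

\section{On $p$-parts of character degrees}

Theorem \ref{t101} will follow from a projective version, which is also what we need for blocks. A \emph{pair} $(G,\lambda)$ consists of a finite group $G$ and a character $\lambda\in\Irr(Z)$, where $Z$ is a central $p'$-subgroup of $G$. For $N\unlhd G$ and $\theta\in\Irr(N)$, put
$$\hht(G|\theta)=\{\nu(\chi(1))\mid\chi\in\Irr(G|\theta)\}.$$
For a finite group $T$, let $h(T)$ be the minimum of $|\hht(G|\lambda)|$ over all pairs with $G/Z\cong T$.

\begin{lem}\label{l401}
Let $N\unlhd G$ and $\theta\in\Irr(N)$. If $\nu(\theta(1))+x_G(\theta)\in\hht(G|\theta)$, then $h(G_\theta/N)\leq|\hht(G|\theta)|$.
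\end{lem}

\pf By the Clifford correspondence, $\psi(1)/\theta(1)$ is prime to $p$ for some $\psi\in\Irr(G_\theta|\theta)$. So the class in $H^2(G_\theta/N,\mathbb C^\times)$ attached to $\theta$ has $p'$-order. The character triple $(G_\theta,N,\theta)$ is then isomorphic to one given by a pair \cite[Chapter 11]{I}. \pfend

\begin{lem}\label{l402}
Let $(G,\lambda)$ be a pair, and let $n=|\hht(G|\lambda)|$.

{\rm (1)} Some $\chi\in\Irr(G|\lambda)$ has $p'$-degree. If $Z\leq N\unlhd G$ and $\theta\in\Irr(N)$ lies under such a $\chi$, then $p\nmid|G:G_\theta|$ and $h(G_\theta/N)\leq n$.

{\rm (2)} We have $\dl_p(L)\leq c\log(2n)$ for every component $L$ of $G$.

{\rm (3)} We have $\dl(O_p(G))\leq n$.
\end{lem}

\pf Let $P\in\Syl_p(G)$. The character $(1_P\times\lambda)^G$ has a constituent $\chi$ of $p'$-degree, and (1) follows from Lemma \ref{l401}. The block containing $\chi$ has defect group $P$, and all its characters lie over $\lambda$. So (2) follows from Proposition \ref{p305}.

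For (3) we use Taketa's argument. Let $M\neq1$ be a normal $p$-subgroup of $G$. Let $m(M)$ be the least value of $\nu(\psi(1))$ for $\psi\in\Irr(P)$ with $M\not\leq\ker\psi$. If $\chi\in\Irr(G)$ is nontrivial on $M$, then so is every constituent of $\chi_P$, and hence $\nu(\chi(1))\geq m(M)$. If $\psi$ attains the minimum, some constituent $\chi$ of $(\psi\times\lambda)^G$ has $\nu(\chi(1))\leq m(M)$. Therefore $m(M)\in\hht(G|\lambda)$.

Suppose that $M'\neq1$ and $m(M')=m(M)$. Let $\psi$ attain $m(M')$, and write $\psi=\mu^P$ with $\mu$ a linear character of $U<P$. All constituents of $(1_U)^P$ have degree less than $\psi(1)$, so $M\leq U$. Then $M'\leq\ker\psi$, a contradiction. Thus $m$ increases strictly along the derived series of $O_p(G)$. \pfend

Let $(G,\lambda)$ be a pair. We call a transitive $G$-set $\Omega$ \emph{admissible} if there is a normal subgroup $N\geq Z$, acting trivially on $\Omega$, with the following property. For every $J\subseteq\Omega$ there is $\theta\in\Irr(N|\lambda)$ of $p'$-degree such that $G_\theta$ is a subgroup of $p'$-index in $G_J$ and $x(J)\in\hht(G|\theta)$.

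In this situation all the values $x(J)$ lie in $\hht(G|\lambda)$, and Lemma \ref{l401} gives $h(G_\theta/N)\leq|\hht(G|\lambda)|$.

\begin{lem}\label{l403}
Let $(G,\lambda)$ be a pair. Let $N/Z=N_1/Z\times\cdots\times N_t/Z$, where $G$ permutes the $N_i$ transitively and $p$ divides $|N_1:Z|$. Assume that either $N_1/Z$ is nonabelian simple, or $N/Z$ is an abelian $p$-group with a complement in $G/Z$. Then $\{N_1,\ldots,N_t\}$ is admissible. Moreover, $x(\theta)\in\hht(G|\theta)$ for every $\theta\in\Irr(N|\lambda)$ of $p'$-degree.
\end{lem}

\pf Let $\theta$ have $p'$-degree, and let $Q\in\Syl_p(G_\theta)$. Then $\theta$ extends to $NQ$. In the first case this follows from \cite[Corollary 8.16]{I}, as $p\nmid|N:N'|$. In the second case $N=O_p(N)\times Z$, and $Q$ splits over $O_p(N)$. Inducing an extension to $G$ shows that $x(\theta)\in\hht(G|\theta)$.

The $N_i$ commute with each other, so $\Irr(N|\lambda)=\prod_i\Irr(N_i|\lambda)$. Consider the orbits of $N_G(N_1)$ on $\Irr(N_1|\lambda)$ that have $p'$-length and consist of characters of $p'$-degree. There is at least one, by Lemma \ref{l402}(1). The squares of the degrees in $\Irr(N_1|\lambda)$ add up to $|N_1:Z|$, which is divisible by $p$. So there are at least two such orbits, say ${\cal A}$ and ${\cal B}$.

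Given $J$, consider the characters of $N$ whose factors at the members of $J$ are conjugate to members of ${\cal A}$, and whose other factors are conjugate to members of ${\cal B}$. They form a $G_J$-set of $p'$-size, and their stabilizers lie in $G_J$. Take one that is fixed by a Sylow $p$-subgroup of $G_J$. \pfend

Orbit sizes alone do not control alternating layers. For example, all binomial coefficients $\binom{p^k-1}{i}$ are prime to $p$. The next lemma deals with this.

\begin{lem}\label{l404}
If $T$ has $p'$-index in $\Sym_{p^k}$, then $k\leq c\log(2h(T))$.
\end{lem}

\pf Let $k\geq1$ and $n=h(T)$. Choose a pair $(G,\lambda)$ with $G/Z=T$ and $|\hht(G|\lambda)|=n$. The group $T$ is transitive. Let $\Delta$ be a minimal cell with more than one point. Put $|\Delta|=p^a$, and let $\Omega$ be the set of its $t=p^{k-a}$ translates. Let $X$ be the socle of the primitive group $S=T_\Delta^\Delta$.

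\medskip
(1) \emph{We have $X^t\unlhd T$, $|S:X|\leq p^3$ and $a\leq c\log(2n)$, and $\Omega$ is admissible. If $a\geq3$, then $X=\Alt(\Delta)$.}

Since $T$ has $p'$-index in $\Sym(\Delta)\wr\Sym_t$, the normal subgroup $T\cap\Sym(\Delta)$ of $S$ contains a Sylow $p$-subgroup of $\Sym(\Delta)$. In particular it contains a $p$-cycle. By Jordan's Theorem, $X=\Alt(\Delta)$ unless $|\Delta|\in\{p,4\}$. If $|\Delta|=4$, then $S=\Sym_4$. If $|\Delta|=p$, then $X$ is simple, and $|S:X|<p$ by the Frattini argument. In all cases $X$ is the unique minimal normal subgroup of $S$, so $X^t\unlhd T$.

If $X$ is abelian, then $X^t$ is complemented in $S\wr\Sym_t$, and hence in $T$. So Lemma \ref{l403} applies in all cases. If $a\geq3$, then $G$ has a component covering $\Alt_{p^a}$, and $a-1\leq c\log(2n)$ by Lemma \ref{l402}(2).

\medskip
We may assume that $t>1$. The group $T^\Omega$ has $p'$-index in $\Sym(\Omega)$. Take a system of minimal cells with more than one point for $T^\Omega$, consisting of $t'$ cells of size $m$. Then $k=a+\log_pm+\log_pt'$. The group-theoretic part of (1), applied to $T^\Omega$, gives a normal subgroup $X_1^{t'}$, where $X_1$ is transitive of degree $m$.

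\medskip
(2) \emph{We have $t'\leq n^2$.}

Let $J\subseteq\Omega$ contain one point from each of the $t'$ cells. Its orbit under $X_1^{t'}$ has length $m^{t'}$, so $x(J)\geq t'$. Since $\Omega$ is admissible, Lemma \ref{l201}(2) gives $x(J)\leq n^2$.

\medskip
(3) \emph{We have $\log_pm\leq c\log(2n)$.}

We may assume that $X_1=\Alt_m$. Let $K$ be the kernel of $G$ on $\Omega$, and let $N/Z=X^t$. Take $\chi\in\Irr(G|\lambda)$ of $p'$-degree, then $\varphi\in\Irr(K)$ under $\chi$, and $\theta\in\Irr(N)$ under $\varphi$. Some Sylow $p$-subgroup fixes $\theta$, and it is transitive on $\Omega$. So the $t$ factors of $\theta$ are all conjugate. Each factor has at most $p^3$ conjugates under the stabilizer of its cell: at most $|S:X|$ if $X$ is nonabelian, and at most $|X|$ otherwise. Thus $|G:G_\theta|\leq p^{3t}$. Also $|\Irr(K|\theta)|\leq|K:N|\leq p^{3t}$. Hence $T_1=G_\varphi/K$ has index at most $p^{6t}$ in $T^\Omega$. By Lemma \ref{l402}(1), $T_1$ has $p'$-index in $\Sym(\Omega)$, and $h(T_1)\leq n$.

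Inside a cell of size $m$, choose a minimal cell for $T_1$ of size $z>1$, and write $m=yz$. By (1) for $T_1$, we have $\log_pz\leq c\log(2n)$. The group $T_1$ preserves a partition of $\Omega$ that divides each of the $t'$ cells into $y$ parts of size $z$. The orbit of this partition under $(\Alt_m)^{t'}$ has length at least $(y!)^{(z-1)t'}\geq(y/3)^{t/2}$. Hence $y\leq3p^{12}$. This proves (3), and the lemma follows. \pfend

\begin{pro}\label{p405}
Let $(G,\lambda)$ be a pair, and let $n=|\hht(G|\lambda)|$. If $\Omega$ is admissible, then $\dl_p(G^\Omega)\leq c\log(2n)$.
\end{pro}

\pf If $\Delta$ is a cell and $\emptyset\neq J\subseteq\Delta$, then $x_G(J)=x_G(\Delta)+x_{G_\Delta}(J)$. So $x_{G_\Delta}$ takes at most $n$ values on the subsets of $\Delta$.

We first show that $\dl_p(S)\leq c\log(2n)$ for every layer $S$. This is clear in case (1) of Proposition \ref{p204}. In case (2), let $k=\lfloor\log_pl\rfloor$. Then $\dl_p(S)\leq k+3$, and we may assume that $k$ is large. Take $I\subseteq\{1,\ldots,l\}$ of size $p^{k-1}$. The tuples whose first entry is disjoint from $I$ correspond to a subset $J\subseteq\Omega$. The group $G_J$ stabilizes the first coordinate and the set $I$, and it induces $\Sym(I)$. Take $\theta$ for $J$ as in the definition of admissibility. Then $h(G_\theta/N)\leq n$, and a quotient of $G_\theta/N$ has $p'$-index in $\Sym(I)$. By Lemma \ref{l402}(1), some subgroup $T$ of $p'$-index in $\Sym(I)$ has $h(T)\leq n$. Lemma \ref{l404} gives $k\leq c\log(2n)$.

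Now let $\Delta'$ be maximal among the cells of $p$-power size. Lemmas \ref{l201}(2) and \ref{l202} give $\dl_p(G_{\Delta'}^{\Delta'})\leq c\log(2n)$. We may assume that $\Delta'\neq\Omega$. Let $\Delta$ be a minimal cell properly containing $\Delta'$, and let $\Sigma$ be the set of its translates. By (\ref{eq201}) and the bound for layers, it remains to bound $\dl_p(G^\Sigma)$.

As $|\Delta|$ is not a power of $p$, a Sylow $p$-subgroup of $G_\Delta$ has an orbit $\Lambda\neq\Delta$ on $\Delta$. The number of translates of $\Lambda$ in $\Delta$ is prime to $p$. Let $I,I'\subseteq\Sigma$ be disjoint. Consider the subsets of $\Omega$ that contain the cells in $I$, meet each cell in $I'$ in a translate of $\Lambda$, and miss all other cells. They form a $G_{I,I'}$-set of $p'$-size, and their stabilizers lie in $G_{I,I'}$. One of them, say $J$, therefore has $x(J)=x(I,I')$. So all the values $x(I,I')$ lie in $\hht(G|\lambda)$. By Lemma \ref{l201}(3), $x(I)<n$ for every $I\subseteq\Sigma$. Lemma \ref{l202} completes the proof. \pfend

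\begin{thm}\label{t406}
Let $(G,\lambda)$ be a pair with $O_{p'}(G)=Z$, and let $n=|\hht(G|\lambda)|$. Then $\dl_p(G/O_p(G))\leq c\log(2n)$.
\end{thm}

\pf The class of groups $Y$ with $Y=F^*(Y)$ is closed under normal subgroups, quotients and subdirect products. Hence, for normal subgroups $K$, $K_1$, $K_2$ of any finite group $Y$,
\begin{equation}\label{eq401}
\ell(K)\leq\ell(Y)\leq\dl_p(Y/K)+\ell(K),\qquad \ell(Y/(K_1\cap K_2))\leq\max_i\ell(Y/K_i).
\end{equation}

(1) \emph{We may assume that $\Phi(G)\leq Z$. Then $V=O_p(G)$ is a direct product of complemented minimal normal subgroups of $G$.}

Let $U=O_p(\Phi(G))$. The Frattini argument gives $O_{p'}(G/U)=ZU/U$, so we may replace $G$ by $G/U$. The second assertion is Gasch\"utz's Theorem.

\medskip
(2) \emph{We have $\ell(G/C_G(E(G)))\leq c\log(2n)$.}

Since $Z(E(G))\leq\Phi(G)\leq Z=O_{p'}(G)$, the group $LZ/Z$ is simple of order divisible by $p$ for each component $L$. By Lemma \ref{l403}, each conjugacy class of components is admissible. Let $K$ be the intersection of the normalizers of the components. Proposition \ref{p405} gives $\dl_p(G/K)\leq c\log(2n)$, and $K'''$ induces inner automorphisms on $E(G)$.

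\medskip
(3) \emph{We have $\ell(G/C_G(M))\leq c\log(2n)$ for each minimal normal subgroup $M\leq V$.}

Write $M=W_1\times\cdots\times W_t$, where $G$ permutes the $W_i$ transitively and $X=N_G(W_1)/C_G(W_1)$ is primitive on $W_1$. Lemma \ref{l403} applies to $MZ$. So $\Omega=\{W_1,\ldots,W_t\}$ is admissible, and $\dl_p(G^\Omega)\leq c\log(2n)$.

Let $1\neq\mu\in\Irr(W_1)$, and extend it to $M$ trivially on the other factors. By Lemma \ref{l403},
$$\nu(t)+x_X(\mu)=x_G(\mu\times\lambda)\in\hht(G|\lambda).$$
Since $\Irr(W_1)$ is a faithful primitive $X$-module, Proposition \ref{p205} gives $\ell(X)\leq c\log(2n)$. The kernel of $G/C_G(M)$ on $\Omega$ is a subdirect product of normal subgroups of copies of $X$. Now use (\ref{eq401}).

\medskip
(4) \emph{Conclusion.}

The centralizers in (2) and (3) intersect in $C_G(F^*(G))=VZ$. Let $H=G/V$. By (\ref{eq401}), and because $Z$ is central, $\ell(H)=\ell(G/VZ)\leq c\log(2n)$. As $O_p(H)=1$, a Sylow $p$-subgroup of $F^*(H)$ lies in $E(H)$. Its derived length is at most $c\log(2n)$, by Lemma \ref{l402}(2) for the pair $(H,\lambda)$. \pfend

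\begin{cor}\label{c407}
For every finite group $T$, we have $\dl_p(T)\leq h(T)+c\log(2h(T))$.
\end{cor}

\pf We use induction on $|T|$. Choose a pair $(G,\lambda)$ with $G/Z\cong T$ that attains $h(T)$. If $O_{p'}(G)>Z$, then Lemma \ref{l402}(1) with $N=O_{p'}(G)$ gives a smaller group $T_1$ with isomorphic Sylow $p$-subgroups and $h(T_1)\leq h(T)$. Otherwise, combine Theorem \ref{t406} with Lemma \ref{l402}(3). \pfend

\noindent\textbf{Proof of Theorem \ref{t101}.}
Apply Theorem \ref{t406} to $G/O_{p'}(G)$ with $Z=1$, and apply Corollary \ref{c407} to $G$. \pfend

\section{On heights of characters in blocks}

The passage to blocks rests on a standard reduction.

\begin{lem}\label{l501}
For every $p$-block of a finite group, there is a $p$-block $B$ of a finite group $G$, with isomorphic defect groups and the same set of heights, such that

{\rm (1)} every block of a normal subgroup of $G$ covered by $B$ is $G$-invariant;

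{\rm (2)} if $B$ covers a nilpotent block of $N\unlhd G$, then $N\leq Z(G)O_p(G)$.
\end{lem}

\pf This follows by repeated use of the Fong--Reynolds Theorem and the K\"ulshammer--Puig Theorem \cite{KP}; see \cite{EL} for the statement. Both reductions are Morita equivalences over a $p$-adic ring that preserve defect groups, so they preserve heights. \pfend

\noindent\textbf{Proof of Theorem \ref{t102}.}
We may assume that $B$ and $G$ are as in Lemma \ref{l501}. Then $O_{p'}(G)\leq Z(G)$. Let $K$ be the group of elements that centralize $O_p(G)$ and normalize every component. Let $b$ be the invariant block of $K$ covered by $B$.

\medskip
(1) \emph{We have $\dl(D\cap K)\leq c\log(2n)$.}

The group $K'''$ lies in $E(G)C_K(E(G))$. Since $C_K(E(G))$ centralizes $F^*(G)$, it is abelian. So the fourth derived subgroup of $D\cap K$ lies in $D\cap E(G)$. The latter is the central product of the groups $D\cap L$ over the components $L$. Now apply Proposition \ref{p305}.

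\medskip
(2) \emph{The block $B$ is the only block of $G$ covering $b$.}

Let $B_1$ cover $b$, and let $D_1$ be a defect group of $B_1$. Then $O_p(G)\leq D_1$. By \cite[Theorem 9.26]{N}, for each component $L$ the group $D_1\cap L$ is a defect group of the block of $L$ covered by $b$. It is not central in $L$, for otherwise $B$ would cover a nilpotent block of $\la L^G\ra$. Hence $C_G(D_1)$ normalizes $L$, and so $C_G(D_1)\leq K$.

By the Min--Max Theorem \cite[Theorem 4.4]{N}, the central character of $B_1$ vanishes on the class sums outside $K$. On the class sums inside $K$, it is determined by $b$ \cite[Theorem 9.5]{N}. Therefore $B_1=B$.

\medskip
(3) \emph{We have $\dl_p(G/K)\leq n+c\log(2n)$.}

By (2) and \cite[Theorems 9.17 and 9.26]{N}, the index $|G:DK|$ is prime to $p$, and $D\cap K$ is a defect group of $b$. Let $\chi\in\Irr(B)$ have height zero, and let $\theta\in\Irr(b)$ lie under $\chi$. Then
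$$\nu(\chi(1))=\nu(|G:D|)=\nu(|K:D\cap K|)\leq\nu(\theta(1)).$$
So $\nu(\chi(1))=\nu(\theta(1))$ and $p\nmid|G:G_\theta|$. By (2), $\Irr(G|\theta)\subseteq\Irr(B)$. Lemma \ref{l401} gives $h(G_\theta/K)\leq n$, and the claim follows from Corollary \ref{c407}.

\medskip
Since $\dl(D)\leq\dl(D\cap K)+\dl_p(G/K)$, the theorem follows from (1) and (3). \pfend

\begin{rem}
{\rm The example in \cite{GMS} shows that the term $C\log(2n)$ in Theorem \ref{t102} cannot be deleted. We do not know whether it can be replaced by a constant. Nor do we know whether the first bound in Theorem \ref{t101} holds with $O_p(G)$ in place of $O_{p',p}(G)$.}
\end{rem}

\end{document}
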